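\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{A short construction of proper metrics on locally compact groups,
with exponential control of the balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haagerup and Przybyszewska showed that the topology of a locally compact,
second countable group $G$ comes from a proper left invariant metric whose
balls grow at most exponentially in Haar measure. We give a short,
self-contained proof. The metric is
$$ d(g,h)=\sup_{x\in G}\,|\log w(xg)-\log w(xh)|, $$
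where $w$ is obtained from one bump function by summing a geometric series of
operators, and the growth bound is Markov's inequality for $w$. We also derive
their proper affine isometric action of $G$ on
$\bigoplus_{n=1}^\infty L^{2n}(G,\mu)$.
\end{abstract}

\section{Introduction}

As in \cite{HP}, a metric on a topological group is called a \emph{plig
metric} if it is proper, is left invariant and generates the topology. Struble
\cite{St} proved that such a metric exists on every locally compact, second
countable group; see \cite[Chapter 2]{CH} for a modern account. The main
theorem of Haagerup and Przybyszewska \cite[Theorems 4.5 and 5.3]{HP} says
more: there is a plig metric whose balls of radius $n$ have Haar measure at
most $\beta\exp(\alpha n)$, for some constants $\alpha,\beta$ and all
$n\in\mathbb N$.

The proof in \cite{HP} starts from a metric supplied by the Birkhoff--Kakutani
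theorem. This metric is made proper on a compactly generated open subgroup, and
is then extended to $G$ by a weighted word length. The weights are adjusted by
means of covering numbers, and the balls are estimated by counting words and
coverings. Gheysens and Monod \cite[Proposition 5]{GM} gave a shorter argument,
using weighted Cayley--Abels graphs, which produces a length function of at
most exponential growth when $G$ is totally disconnected. We know of no earlier
proof of the full theorem other than the original one.

Here we prove the full theorem with no metrization theorem, no passage to a
subgroup, and no words or counting. We construct a positive integrable function
$w$ which is comparable to each of its right translates, and we use the
logarithm of the comparison constant as the distance. A ball is then contained
in a superlevel set of $w$. This one inclusion gives both its compactness and
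the bound on its measure. The whole argument consists of Lemma~\ref{lem:w} and
Theorem~\ref{thm:main}, and it reproves Struble's theorem along the way.

The ingredients have the following precedents. For discrete groups our metric
reduces to a symmetrized form of the Green metric of Blach\`ere and Brofferio
\cite{BB}, whose volume growth is estimated in \cite{BHM}; see
Example~\ref{ex:green}. Kuznetsova \cite[Theorem 1.1]{Ku} uses series of
convolution powers to construct weights on $\sigma$-compact groups. Taking the
uniform distance between translates of a function is a familiar step in the
proof of the Birkhoff--Kakutani theorem (see \cite{Ta}), and the uniform
distance between logarithms is Thompson's metric \cite{Th}. Gheysens and Monod
\cite[Section 3]{GM} pass from a length function to a finite measure which is
comparable to its translates; we go in the opposite direction. What makes this
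possible is a direct proof of the Harnack type inequality \eqref{eq:harnack}.
For Harnack inequalities for harmonic functions on locally compact groups, see
\cite{AB}.

Extending a result of Brown and Guentner \cite{BG} for discrete groups,
Haagerup and Przybyszewska used their metric to construct a proper affine
isometric action on the $l^2$-sum of the spaces $L^{2n}(G,\mu)$. We include this
application in the last section. The method there is that of \cite{BG,HP}, with
exponentials in place of tent functions.

\section{Plig metrics and translations}

Throughout, $G$ is a locally compact, second countable Hausdorff group with
identity $e$, and $\mu$ is a left Haar measure. Thus $\mu$ is finite on compact
sets and positive on non-empty open sets. Functions are real valued, and
$C_0(G)$ is the space of continuous functions vanishing at infinity. The right
and left translates of a function $f$ are written
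$$ f_g(x)=f(xg),\qquad (\lambda(g)f)(x)=f(g^{-1}x). $$

\begin{df}
For a metric $d$ on $G$, put $D(r)=\{g\in G: d(e,g)\le r\}$. We call $d$ a
\emph{plig metric} if $d(ag,ah)=d(g,h)$ for all $a,g,h\in G$, if every $D(r)$
is compact, and if $d$ generates the topology of $G$.
\end{df}

Apart from Haar measure and Urysohn's lemma, the construction of the metric
uses one standard fact \cite[Chapter 2]{Fo}: a continuous function $f$ with
compact support is uniformly continuous, that is,
\begin{equation}\label{eq:uc}
  \|f_g-f\|_\infty\to0\quad\text{as } g\to e .
\end{equation}

\section{Construction of a weight on $G$}

\begin{lem}\label{lem:w}
There is a strictly positive, integrable function $w\in C_0(G)$ with the
following properties.
\begin{enumerate}
\item[(i)] If $w_g=w$, then $g=e$.
\item[(ii)] There is a function $\eps:G\to[0,\infty)$, with $\eps(g)\to0$ as
$g\to e$, such that
\begin{equation}\label{eq:harnack}
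  w(xg)\le(1+\eps(g))\,w(x),\qquad x,g\in G .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $(V_n)_{n\ge1}$ be a basis of open neighbourhoods of $e$, all contained in
one compact set. By Urysohn's lemma there are continuous functions
$\phi_n:G\to[0,1]$ with $\phi_n(e)=1$ and $\phi_n=0$ outside $V_n$. Then
$\phi=\sum_{n\ge1}2^{-n}\phi_n$ is continuous, has compact support, and takes
the value $1$ at $e$ and nowhere else.

Choose a dense sequence $(s_n)_{n\ge1}$ in $G$. Define an operator $T$ on
bounded functions, and the function $w$, by
$$ (Tf)(x)=\sum_{n=1}^\infty 3^{-n}f(s_nx),\qquad
   w=\sum_{k=0}^\infty T^k\phi . $$
The operator $T$ preserves inequalities, commutes with right translations, and
maps $C_0(G)$ into itself. It satisfies $\|Tf\|_\infty\le\frac12\|f\|_\infty$,
and left invariance of $\mu$ gives $\int Tf\,d\mu=\frac12\int f\,d\mu$ for
$0\le f\in C_0(G)$. Therefore
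$$ w\in C_0(G),\qquad \int w\,d\mu=2\int\phi\,d\mu<\infty,\qquad w-Tw=\phi . $$
For each $x$, the dense sequence $(s_nx)$ meets the open set $\{\phi>0\}$.
Hence $w\ge T\phi>0$ everywhere.

(i) If $w_g=w$, then $\phi_g=w_g-T(w_g)=\phi$. So $\phi(g)=\phi(e)=1$, and
$g=e$.

(ii) Put
$$ \eps(g)=\sup_{x\in G}\frac{|\phi(xg)-\phi(x)|}{(T\phi)(x)} . $$
Let $K$ be any compact neighbourhood of $e$. For $g\in K$ the numerator
vanishes outside the compact set $(\supp\phi)K^{-1}$, on which $T\phi$ has a
minimum $m_K>0$. Thus $\eps(g)\le\|\phi_g-\phi\|_\infty/m_K$ for $g\in K$.
Every $g$ lies in some such $K$, so $\eps$ is finite, and $\eps(g)\to0$ as
$g\to e$ by \eqref{eq:uc}. Now apply $T^k$ to the inequality
$\phi_g\le\phi+\eps(g)\,T\phi$ and sum over $k\ge0$. The result is
\[ w_g\le w+\eps(g)(w-\phi)\le(1+\eps(g))\,w . \qedhere \]
\end{proof}

\section{The metric and the growth of its balls}

\begin{thm}[Haagerup--Przybyszewska]\label{thm:main}
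Let $G$ be a locally compact, second countable group. There are a plig metric
$d$ on $G$ and a constant $\beta>0$ such that
$$ \mu(D(r))\le\beta\exp(r),\qquad r\ge0 . $$
\end{thm}

\begin{proof}
Take $w$ from Lemma~\ref{lem:w}, rescaled so that $w(e)=1$, and put
\begin{equation}\label{eq:d}
  d(g,h)=\sup_{x\in G}\,|\log w(xg)-\log w(xh)| .
\end{equation}
Symmetry and the triangle inequality are clear, and the substitution
$x\mapsto xa$ gives $d(ag,ah)=d(g,h)$. Moreover,
\begin{equation}\label{eq:two}
  -\log w(g)\ \le\ d(e,g)\ \le\ \max\{\eps(g),\eps(g^{-1})\}.
\end{equation}
For the lower bound, take $x=e$ in \eqref{eq:d}. For the upper bound, note that
\eqref{eq:harnack} gives $w(xg)/w(x)\le1+\eps(g)$ and
$w(x)/w(xg)\le1+\eps(g^{-1})$, and use $\log(1+t)\le t$.

The upper bound shows that $d$ is finite, so $d$ is a metric by
Lemma~\ref{lem:w}(i). It also shows that $g\mapsto d(e,g)$ is continuous, since
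$|d(e,g)-d(e,h)|\le d(e,h^{-1}g)\to0$ as $g\to h$. Hence open balls are open in
$G$, and closed balls are closed.

The lower bound shows that
$$ D(r)\subset\{g\in G: w(g)\ge\exp(-r)\}. $$
The set on the right is compact, because $w\in C_0(G)$. By Markov's inequality
its measure is at most $\beta\exp(r)$, where $\beta=\int w\,d\mu$. So $D(r)$ is
compact and satisfies the stated bound.

Finally, let $V$ be an open neighbourhood of $e$. The compact sets
$D(1/n)\setminus V$ decrease and have empty intersection, so one of them is
empty. Thus $V$ contains a ball about $e$. Since open balls are open and $d$ is
left invariant, $d$ generates the topology of $G$.
\end{proof}

\begin{rem}
Suppose that the locally compact group $G$ is only $\sigma$-compact. Take any
continuous $\phi\ge0$ with compact support and $\phi(e)=1$, and choose $(s_n)$
so that the sets $s_n^{-1}\{\phi>0\}$ cover $G$. The proof of Lemma~\ref{lem:w}
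goes through except for (i). Formula \eqref{eq:d} then gives a continuous left
invariant pseudometric with compact closed balls and the same growth bound.
\end{rem}

\begin{ex}\label{ex:green}
Let $G$ be countable and discrete, and let $\phi$ be the indicator function of
$\{e\}$. Consider the random walk which moves from $x$ to $s_nx$ with
probability $3^{-n}$ and is killed with probability $\frac12$. After the
rescaling $w(e)=1$, the number $w(x)$ is the probability that the walk started
at $x$ ever visits $e$. One way to reach $e$ from $xg$ is to visit $g$ first,
so $w(xg)\ge w(x)w(g)$, with equality for $x=e$. It follows that
$$ d(e,g)=\max\{-\log w(g),\,-\log w(g^{-1})\}. $$
This is the Green metric \cite{BB,BHM} of the killed walk, made symmetric.
\end{ex}

\section{A proper affine action on a reflexive Banach space}

Let
$$ X=\bigoplus_{n=1}^\infty L^{2n}(G,\mu),\qquad
   \|(\eta_n)\|^2=\sum_{n=1}^\infty\|\eta_n\|_{2n}^2 . $$
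This space is separable, reflexive and strictly convex, since the summands are
and these properties pass to countable $l^2$-sums. Left translation is an
isometric, strongly continuous representation of $G$ on $L^p(G,\mu)$ for
$1\le p<\infty$ \cite[Chapter 2]{Fo}. The direct sum of these representations
on $X$, again denoted $\lambda$, therefore has the same two properties.

\begin{df}
An action $\alpha$ of $G$ on $X$ by affine isometries is \emph{proper} if, for
each $\eta\in X$, we have $\|\alpha(g)\eta\|\to\infty$ as $g$ leaves every
compact subset of $G$.
\end{df}

\begin{thm}[{\cite[Theorem 6.5]{HP}}]\label{thm:action}
Every locally compact, second countable group $G$ has a continuous, proper,
affine isometric action on $X$.
\end{thm}

\begin{proof}
Keep $w$, $d$ and $\beta$ from the proof of Theorem~\ref{thm:main}, and put
$$ \xi_n(x)=\exp(-d(e,x)/n),\qquad b_n(g)=\lambda(g)\xi_n-\xi_n . $$
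By \eqref{eq:two} we have $\xi_n^{2n}\le\xi_1\le w$, so
$\|\xi_n\|_{2n}\le M$, where $M=\max\{1,\beta\}$. Note that
$(\lambda(g)\xi_n)(x)=\exp(-d(g,x)/n)$. Since
$|\exp(s)-\exp(t)|\le|s-t|(\exp(s)+\exp(t))$ for real $s,t$, the triangle
inequality gives
$$ |b_n(g)|\le\frac{d(e,g)}{n}\,\bigl(\lambda(g)\xi_n+\xi_n\bigr),
   \qquad\text{so}\qquad \|b_n(g)\|_{2n}\le\frac{2M}{n}\,d(e,g). $$
In particular $b(g)=(b_n(g))_{n\ge1}$ belongs to $X$.

Next suppose that $1\le n\le d(e,g)-2$. For $x\in D(1)$ we have
$d(g,x)\ge n+1$, and hence
$$ |b_n(g)(x)|\ge\exp(-1/n)\,(1-\exp(-1))\ge\tfrac15 . $$
Thus $\|b_n(g)\|_{2n}\ge c$, where $c=\frac15\min\{1,\mu(D(1))\}>0$. There are
at least $d(e,g)-3$ such integers $n$. Summing the squares of these upper and
lower estimates, we obtain
\begin{equation}\label{eq:b}
  c\sqrt{\max\{d(e,g)-3,\,0\}}\ \le\ \|b(g)\|\ \le\ 3M\,d(e,g).
\end{equation}

The identity $b(gh)=\lambda(g)b(h)+b(g)$ holds in each coordinate, so
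$\alpha(g)\eta=\lambda(g)\eta+b(g)$ defines an affine isometric action. The same
identity gives
\begin{equation}\label{eq:diff}
  \|b(g)-b(h)\|=\|b(h^{-1}g)\| .
\end{equation}
By \eqref{eq:b} and \eqref{eq:diff}, the map $b$ is Lipschitz, so the action is
continuous. It is proper because $\|\alpha(g)\eta\|\ge\|b(g)\|-\|\eta\|$ and,
by \eqref{eq:b}, each set $\{g:\|b(g)\|\le R\}$ lies in a compact ball.
\end{proof}

\begin{cor}[{\cite[Corollary 6.6]{HP}}]
The map $b:(G,d)\to X$ is a uniform embedding: there are non-decreasing
functions $\rho_\pm:[0,\infty)\to[0,\infty)$ tending to infinity such that
$$ \rho_-(d(g,h))\le\|b(g)-b(h)\|\le\rho_+(d(g,h)),\qquad g,h\in G. $$
\end{cor}

\begin{proof}
By \eqref{eq:b} and \eqref{eq:diff}, we may take
$\rho_-(t)=c\sqrt{\max\{t-3,0\}}$ and $\rho_+(t)=3Mt$.
\end{proof}

\end{document}
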